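# A Local Lemma for Probabilistic Rely-guarantee Reasoning

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the best possible rule for combining the failure probabilities of threads that share variables and run under an adaptive scheduler. Each thread is verified alone against a rely condition, and two specifications are joined by an edge when one random choice can affect both. We prove that all specifications hold together with probability at least Shearer's bound for this graph, although scheduling destroys the hypotheses of the Lovász Local Lemma. The rule covers countable state spaces, non-terminating programs and arbitrary measurable specifications. For every graph and every vector of failure probabilities, a finite loop-free program attains the bound. We apply the results to a faulty sieve, to contention on a network and to a shared pool.

## 1 Introduction

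Rely-guarantee reasoning [1] verifies a concurrent program one thread at a time. Each thread is proved correct under an assumption about its environment, and a concurrency rule assembles these proofs. When threads toss coins, each proof ends in a number: the probability with which the thread may fail. The concurrency rule must then say how these numbers combine.

McIver, Rabehaja and Struth [2] extended the method to finite-state probabilistic programs that terminate almost surely. Their quantitative rule is the union bound. Threads that fail with probabilities at most $q_1,\dots,q_m$ succeed together with probability at least $1-\sum_i q_i$. This says nothing once the sum reaches $1$, and on their own case study they obtain a better bound by an argument outside the calculus. Additive accounting of errors also underlies later logics [3,4]. At the other extreme, probabilities can be multiplied for components that are shown to be independent [5]. Many programs lie in between: the system is large and connected, but each thread shares random choices with only a few others.

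In combinatorics this situation is handled by the Lovász Local Lemma [6], whose optimal form is due to Shearer [7]. That lemma does not apply to concurrent programs. A scheduler that sees every coin can correlate the failures of threads that share no variable at all, and it can decide during the run which coins matter to which thread.

The main contribution of this paper is that Shearer's bound is nevertheless *exactly* the right concurrency rule. We attach a graph $G$ to the specifications and prove that, under every scheduler,

$$\Pr(\text{no specification fails})\ \ge\ f_G(q_1,\dots,q_m),$$

where $f_G$ is Shearer's function (Theorem 6.1). We also prove that no rule using these data can give a larger bound, for any $G$ and any $q$ (Theorem 6.2). The union bound and the product rule are the cases of the complete and the empty graph. If $G$ has maximum degree $d\ge1$ and every $q_i$ is at most $q\le 1/(e(d+1))$, the bound is at least $(1-eq)^m$, so it is positive for any number of threads. Soundness follows from a more general inequality (Theorem 4.4), in which an edge is needed only when a coin can help one specification while harming another. Even those edges can be omitted at an explicit additive cost.

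The closest earlier argument is that of Harvey, Srivastava and Vondrák [8]. They use the independence polynomial as a pessimistic estimator for fixing independent variables one at a time, and we take this choice of potential from them. Their argument already suggests that a failure-free run exists when each coin affects only a clique of $G$. Our contributions are the probability bound under scheduling, its extension beyond cliques and to infinite runs, and its optimality. Variables can be fixed in adversarial order by purely local decisions under the much stronger condition $q2^d<1$ [9]. Local guarantees against an adaptive opponent have also recently been obtained for a particular positional game [10]. Optimality depends on the scheduler: for events determined by a fixed family of independent variables, Shearer's bound is in general not tight [11,12].

Section 2 recalls Shearer's function. Sections 3 and 4 introduce the semantic model and prove the general inequality. Sections 5 and 6 contain the rely-guarantee conditions, the rule and its optimality. Section 7 gives the applications.

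## 2 The local lemma without a scheduler

Let $G$ be a simple graph on $I=\{1,\dots,m\}$, and let $N[i]$ consist of $i$ and its neighbours. For $S\subseteq I$ and $p\in[0,1]^I$, put

$$Z_S(p)=\sum_{J\subseteq S,\ J\text{ independent}}(-1)^{|J|}\prod_{j\in J}p_j .$$

Thus $Z_\emptyset=1$. Separating the sets $J$ that contain a given $i\in S$ yields

$$Z_S=Z_{S\setminus\{i\}}-p_i\,Z_{S\setminus N[i]}. \tag{1}$$

**Definition 2.1.** *Shearer's function* is given by $f_G(p)=Z_I(p)$ if $Z_S(p)>0$ for all $S\subseteq I$, and $f_G(p)=0$ otherwise. We write $f$ when $G$ is understood.

For the complete graph, $f(p)=\max(0,1-\sum_ip_i)$. For the empty graph, $f(p)=\prod_i(1-p_i)$. The following properties are standard [7,13].

**Proposition 2.2.**

1. *$f$ is continuous and $0\le f(p)\le 1-p_i$ for every $i$. If $f(p)>0$, then $0<Z_S(p)\le1$ for all $S$, and $f=Z_I$ near $p$.*
2. *$f$ is non-increasing in each coordinate.*
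3. *If $G$ has maximum degree at most $d$, where $d\ge1$, and $p_i\le q\le 1/(e(d+1))$ for all $i$, then $f(p)\ge(1-eq)^m$.*

PROOF. If all $Z_S(p)$ are positive, Eqn. (1) shows that $Z_S(p)$ does not increase as $S$ grows. Hence $f=\max(0,\min_SZ_S)$ everywhere. Together with $Z_{\{i\}}=1-p_i$, this gives the first claim.

For the second, regard $f$ as a function of $p_i$ alone. Where it is positive, its derivative is $-Z_{I\setminus N[i]}<0$. Suppose that $f(a)<f(b)$ with $a<b$, and let $c$ be the last point of $[a,b]$ with $f(c)=f(a)$. Then $f$ is positive on $(c,b]$, hence decreasing on $[c,b]$, which is a contradiction.

The third claim is proved in Appendix A. ∎

The classical theorem concerns events $B_1,\dots,B_m$ such that

$$\Pr\bigl(B_i\mid\text{no }B_j\text{ with }j\in S\text{ occurs}\bigr)\le q_i\qquad\text{for all }S\subseteq I\setminus N[i]. \tag{2}$$

It states that all of them are avoided with probability at least $f_G(q)$ [7,13]. We do not use this theorem, because Condition (2) fails for the simplest concurrent programs.

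**Example 2.3.** Take $m$ threads with disjoint variables. Each chooses nondeterministically between a safe action and one that fails with probability $q\in(0,1)$. The scheduler makes thread $1$ take the risk. If that thread succeeds, all the others take the risk as well, and otherwise they play safe. Then

$$\Pr(B_1\mid\text{no other thread fails})=\frac{q}{q+(1-q)^m},$$

which tends to $1$ as $m$ grows. Yet the threads do not interfere at all.

## 3 A model for probabilistic concurrent programs

We first work with configurations and moves, and add threads in Section 5. For a countable set $X$, we write $\mathbb DX$ for the distributions on $X$ and $\delta_x$ for the point distribution at $x$. The image of a distribution $\mu$ under a map $\alpha$ is $\alpha_*\mu$.

### 3.1 Schedulers

**Definition 3.1.** A *system* consists of a countable set $X$ of configurations, an initial configuration $x_0$, and for each $x\in X$ a set $M(x)\subseteq\mathbb DX$ of *moves* that contains the idle move $\delta_x$.

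A *history* is a finite sequence of configurations starting with $x_0$, and a *run* is an infinite one. We write $M(h)$ for the moves at the last configuration of $h$, and $h_t$ for the history formed by the first $t+1$ configurations of a run. A program that has terminated idles forever.

A *scheduler* $\sigma$ assigns to each history $h$ a countable convex combination $\sigma(h)$ of moves in $M(h)$. It is therefore randomised and sees the whole past. It induces a probability measure $\Pr_\sigma$ on runs and, for each $h$, a measure $\Pr_\sigma^h$ on the runs that extend $h$. A *failure* is any measurable set of runs.

### 3.2 Certificates

**Definition 3.2.** A *certificate* for a failure $B$ is a function $\varphi$ from histories to $[0,1]$ such that

- (C1) $\sum_x\mu(x)\varphi(hx)\le\varphi(h)$ for every history $h$ and every $\mu\in M(h)$;
- (C2) under every scheduler, $\varphi(h_t)\to1$ for almost every run in $B$.

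For a safety property, (C2) holds if $\varphi$ equals $1$ from the moment of violation onwards. Certificates are then the familiar expectation invariants [14]. The next proposition shows that they capture worst-case probabilities for all failures.

**Proposition 3.3.** *Every certificate $\varphi$ for $B$ satisfies $\Pr_\sigma(B)\le\varphi(x_0)$ for all $\sigma$. Conversely, $\rho(h)=\sup_\sigma\Pr^h_\sigma(B)$ is a certificate for $B$.*

PROOF. By (C1), $\mathbb E_\sigma\varphi(h_t)\le\varphi(x_0)$ for all $t$. The first claim follows from (C2) and Fatou's lemma.

To show (C1) for $\rho$, fix $h$, $\mu\in M(h)$ and $\varepsilon>0$. For each $x$, choose a scheduler that gives $B$ probability at least $\rho(hx)-\varepsilon$ from $hx$. Playing $\mu$ at $h$ and then following the scheduler chosen for the outcome gives $\rho(h)\ge\sum_x\mu(x)\rho(hx)-\varepsilon$.

For (C2), we have $1\ge\rho(h_t)\ge\Pr_\sigma(B\mid h_t)$ almost surely. By Lévy's zero-one law, the last term converges almost surely to the indicator of $B$. ∎

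### 3.3 Abstraction

An *abstraction* from a system on $X$ to a system on $Y$ is a map $\alpha:X\to Y$ that preserves the initial configuration and satisfies $\alpha_*\mu\in M(\alpha(x))$ for all $\mu\in M(x)$. It acts on histories and runs coordinatewise.

**Proposition 3.4.** *If $\alpha$ is an abstraction and $\varphi$ is a certificate for $B$, then $\varphi\circ\alpha$ is a certificate for $\alpha^{-1}(B)$.*

PROOF. (C1) is immediate. For (C2), let $\sigma$ be a scheduler on $X$. For each history $k$ of $Y$ that has positive probability under $\alpha_*\Pr_\sigma$, put

$$\tau(k)=\sum_{h:\ \alpha(h)=k}\Pr\nolimits_\sigma(h\mid k)\ \alpha_*\sigma(h),$$

and let $\tau$ idle elsewhere. This is a countable convex combination of moves in $M(k)$, and it is the conditional law of the next abstract configuration given $k$. Hence $\alpha_*\Pr_\sigma=\Pr_\tau$, and (C2) for $\varphi$ under $\tau$ gives the claim. ∎

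## 4 Composing certificates

The aim of this section is to show that $f$, applied to a vector of certificates, does not decrease on average. Since $f$ is not convex, Jensen's inequality is unavailable. We replace it by convexity in suitable directions.

### 4.1 Directional convexity

Write $z^-=\max(0,-z)$. For $v\in\mathbb R^I$, define

$$\Delta(v)=\sum_{i<j,\ i,j\text{ not adjacent}}(v_iv_j)^- .$$

So $\Delta(v)=0$ exactly when any two coordinates of $v$ with opposite signs are adjacent in $G$. Note that $\Delta(cv)=c^2\Delta(v)$ for all real $c$.

**Proposition 4.1.** *If $p$ and $p+v$ lie in $[0,1]^I$, then $u(t)=f(p+tv)+\Delta(v)t^2$ is convex on $[0,1]$.*

PROOF. We first show that near each $t\in(0,1)$ there is a convex function that lies below $u$ and equals $u$ at $t$.

If $f(p+tv)=0$, the function $s\mapsto\Delta(v)s^2$ has this property. Otherwise $f=Z_I$ nearby. The polynomial $Z_I$ is affine in each variable and has no monomial containing two adjacent vertices. By Eqn. (1), therefore,

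$$u''=2\sum_{i<j,\ i,j\text{ not adjacent}}\Bigl(v_iv_j\,Z_{I\setminus(N[i]\cup N[j])}+(v_iv_j)^-\Bigr).$$

Each summand is non-negative, because the polynomials take values in $(0,1]$ by Prop. 2.2. So $u$ itself is convex near $t$.

Now suppose that $u$ exceeds its chord $\ell$ somewhere on an interval $[a,b]$. Let $t$ be the largest point at which the continuous function $u-\ell$ attains its maximum on $[a,b]$. Then $a<t<b$. Let $w$ be a convex function as above at $t$. The convex function $w-\ell$ has a local maximum at $t$, so it is constant near $t$. Since $u\ge w$, the maximum of $u-\ell$ is also attained to the right of $t$, which is a contradiction. ∎

For a random vector $Y\in[0,1]^I$ with countably many values and an independent copy $Y'$, put

$$\kappa(Y)=\tfrac12\,\mathbb E\,\Delta(Y-Y').$$

The next proof merges outcomes two at a time, as in pipage rounding [15].

**Proposition 4.2.** $\ \mathbb E f(Y)\ge f(\mathbb EY)-\kappa(Y)$.

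PROOF. First let $Y$ take finitely many values $y_1,\dots,y_n$. For a probability vector $\lambda$ on $\{1,\dots,n\}$, define

$$\Gamma(\lambda)=f\Bigl(\sum_a\lambda_ay_a\Bigr)-\sum_{a<b}\lambda_a\lambda_b\,\Delta(y_a-y_b).$$

When $\lambda$ is the law of $Y$, this equals $f(\mathbb EY)-\kappa(Y)$. We show that $\Gamma(\lambda)\le\sum_a\lambda_af(y_a)$ by induction on the size of the support of $\lambda$. For a point distribution there is equality.

Otherwise, choose $a\ne b$ in the support and put $c=\lambda_a+\lambda_b$. Let $\lambda^t$ give mass $tc$ to $a$ and $(1-t)c$ to $b$, and agree with $\lambda$ elsewhere. The mean under $\lambda^t$ is $p+tv$, where $p$ is the mean under $\lambda^0$ and $v=c(y_a-y_b)$. In the second sum of $\Gamma(\lambda^t)$, the pair $\{a,b\}$ contributes $t(1-t)\Delta(v)$, and all other terms are affine in $t$. Hence

$$\Gamma(\lambda^t)=f(p+tv)+\Delta(v)t^2+(\text{an affine function of }t),$$

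which is convex by Prop. 4.1. With $\theta=\lambda_a/c$ we have $\lambda=\lambda^\theta=\theta\lambda^1+(1-\theta)\lambda^0$, and so

$$\Gamma(\lambda)\le\theta\,\Gamma(\lambda^1)+(1-\theta)\,\Gamma(\lambda^0).$$

Both $\lambda^0$ and $\lambda^1$ have smaller support, so the induction hypothesis gives the claim.

If $Y$ has infinitely many values, condition it on the first $n$ and let $n\to\infty$. All three terms converge, because $f$ and $\Delta$ are bounded and $f$ is continuous. ∎

### 4.2 The local lemma under scheduling

Fix a system with certificates $\varphi_1,\dots,\varphi_m$, and let $\varphi(h)$ be the vector of their values.

**Definition 4.3.** Certificates $\varphi_i$ and $\varphi_j$ are *in conflict* if some move $\mu\in M(h)$, at some history $h$, has outcomes $x,y$ of positive probability with

$$\varphi_i(hx)>\varphi_i(hy)\qquad\text{and}\qquad\varphi_j(hx)<\varphi_j(hy).$$

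Put $\kappa(h,\mu)=\kappa(\varphi(hx))$, where $x$ is drawn from $\mu$. A *budget* for $G$ is a function $\psi$ from histories to $[0,\infty)$ such that

$$\kappa(h,\mu)+\sum_x\mu(x)\psi(hx)\le\psi(h)\qquad\text{for all }h\text{ and }\mu\in M(h).$$

A budget bounds the total expected conflict between non-adjacent certificates. If every conflicting pair is an edge of $G$, then $\kappa(h,\mu)=0$ throughout, and $\psi=0$ is a budget. Conflict is tested on individual moves. Random choices that the scheduler makes between moves do not count.

We can now state the inequality on which the calculus rests.

**Theorem 4.4.** *Let $\varphi_i$ be a certificate for $B_i$ with $\varphi_i(x_0)\le q_i\le1$, for each $i\in I$. For every graph $G$, every budget $\psi$ for $G$ and every scheduler $\sigma$,*

$$\Pr\nolimits_\sigma(\text{no }B_i\text{ occurs})\ \ge\ f_G(q)-\psi(x_0).$$

*In particular, the probability is at least $f_G(q)$ if every conflicting pair is an edge of $G$.*

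PROOF (SKETCH). The process $f(\varphi(h_t))-\psi(h_t)$ is a submartingale, and its first term tends to $0$ on failing runs. ∎

PROOF. Let $\mu\in M(h)$. By Prop. 4.2, and then by (C1) and the monotonicity of $f$,

$$\sum_x\mu(x)f(\varphi(hx))\ \ge\ f\Bigl(\sum_x\mu(x)\varphi(hx)\Bigr)-\kappa(h,\mu)\ \ge\ f(\varphi(h))-\kappa(h,\mu).$$

Hence $F=f\circ\varphi-\psi$ satisfies $\sum_x\mu(x)F(hx)\ge F(h)$. This inequality is linear in $\mu$, so it also holds for $\sigma(h)$. All expectations below are finite, since $\mathbb E_\sigma\psi(h_t)\le\psi(x_0)$. By induction on $t$,

$$\mathbb E_\sigma f(\varphi(h_t))\ \ge\ \mathbb E_\sigma F(h_t)\ \ge\ F(x_0)\ \ge\ f(q)-\psi(x_0).$$

By Prop. 2.2, $0\le f(\varphi(h_t))\le1-\varphi_i(h_t)$ for every $i$. So (C2) implies that $f(\varphi(h_t))\to0$ almost surely on $B_1\cup\dots\cup B_m$. Outside this union we use $f\le1$. Dominated convergence gives

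$$\limsup_t\ \mathbb E_\sigma f(\varphi(h_t))\le\Pr\nolimits_\sigma(\text{no }B_i\text{ occurs}).\qquad∎$$

## 5 Probabilistic rely-guarantee conditions

Let $\Omega$ be a countable state space. As in [2], an *atomic program* $a$ assigns to each state $s$ a set $a(s)\subseteq\mathbb D\Omega$, which may be empty in the case of a test. We do not require $a(s)$ to be convex, since schedulers supply convex combinations. The convex sets of [2] can therefore be presented by their extreme points. Unions of atomic programs are taken pointwise.

A *thread* $\mathcal E$ has a countable set of control points, an initial control point, and steps $c\xrightarrow{a}c'$ labelled by atomic programs. An event structure in the sense of [2] gives a thread whose control points are its finite traces. The concurrent composition of threads takes the product of their control points and interleaves their steps.

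For an atomic program $r$ and an initial state $s_0$, the system $r^*\|\mathcal E$ has configurations $(c,s)$. Besides idling, it has two kinds of move:

- an environment move draws the next state from some $\mu\in r(s)$ and keeps $c$;
- a thread move takes a step $c\xrightarrow{a}c'$ and draws the next state from some $\mu\in a(s)$.

A specification usually concerns only part of the state. A *view* is a map $\pi$ from $\Omega$ to a countable set, such as the restriction to some of the variables. The thread $\mathcal E^\pi$ acts on values of the view. It is obtained by replacing each label $a$ with

$$a^\pi(u)=\{\pi_*\mu\mid\mu\in a(s),\ \pi(s)=u\}.$$

A rely condition $r$ is an atomic program on values of the view. For an atomic program $g$ on $\Omega$, we write $g\sqsubseteq_\pi r$ if $g^\pi(u)\subseteq r(u)\cup\{\delta_u\}$ for all $u$.

**Definition 5.1.** The quintuple $\{s_0\ \ r\}\,\mathcal E\,\{g\ \ (B,q)\}_\pi$, where $q\in[0,1]$, is *valid* if

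- every label $a$ of $\mathcal E$ satisfies $a(s)\subseteq g(s)\cup\{\delta_s\}$ for all $s$;
- in the system $r^*\|\mathcal E^\pi$ started from $\pi(s_0)$, the failure $B$ has probability at most $q$ under every scheduler.

For partial correctness with postcondition $O$, let $B$ consist of the runs in which the view lies outside $O$ at some time after $\mathcal E$ has terminated. For total correctness, let control points count steps, and add to $B$ the runs in which $\mathcal E$ takes infinitely many steps. If every unfinished thread is eventually scheduled again, a run that avoids $B$ then terminates in $O$.

**Definition 5.2.** Views $\pi_i$ and $\pi_j$ *interfere* under $g$ if there are $s$ and $\mu\in g(s)$ such that neither $(\pi_i)_*\mu$ nor $(\pi_j)_*\mu$ is a point distribution.

Interference is thus a property of the guarantee conditions and views alone. A deterministic write to a shared variable creates no interference, however many views it changes. Such writes only have to be allowed by the rely conditions.

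## 6 The concurrency rule

**Soundness.** For threads $\mathcal E_1,\dots,\mathcal E_m$ with views $\pi_1,\dots,\pi_m$, let

$$\alpha_i(c_1,\dots,c_m,s)=(c_i,\pi_i(s)).$$

**Theorem 6.1.** *Let $g=g_1\cup\dots\cup g_m$, and let $r$ be an atomic program on $\Omega$. Suppose that*

1. *$\{s_0\ \ r_i\}\,\mathcal E_i\,\{g_i\ \ (B_i,q_i)\}_{\pi_i}$ is valid for every $i$;*
2. *$r\sqsubseteq_{\pi_i}r_i$ and $g_j\sqsubseteq_{\pi_i}r_i$ for all $i$ and all $j\ne i$;*
3. *distinct $i$ and $j$ are adjacent in $G$ whenever $\pi_i$ and $\pi_j$ interfere under $g\cup r$.*

*Then, with $B=\bigcup_i\alpha_i^{-1}(B_i)$, the following quintuple is valid:*

$$\{s_0\ \ r\}\ \mathcal E_1\|\cdots\|\mathcal E_m\ \{g\ \ (B,\,1-f_G(q))\}_{\mathrm{id}} .$$

PROOF. The guarantee condition is immediate from Premise 1.

The map $\alpha_i$ is an abstraction from $r^*\|\mathcal E_1\|\cdots\|\mathcal E_m$ to $r_i^*\|\mathcal E_i^{\pi_i}$. Indeed, it sends a move of $\mathcal E_i$ to a move of $\mathcal E_i^{\pi_i}$. By Premises 1 and 2, it sends every other move to an $r_i$-move or to the idle move.

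By Premise 1 and Prop. 3.3, $B_i$ has a certificate $\rho_i$ with initial value at most $q_i$. By Prop. 3.4, $\varphi_i=\rho_i\circ\alpha_i$ is a certificate for $\alpha_i^{-1}(B_i)$.

Let $i$ and $j$ be distinct and non-adjacent, and consider any move. All its outcomes have the same control points. By Premise 3, they also agree in at least one of the views $\pi_i,\pi_j$. So at least one of $\varphi_i,\varphi_j$ takes the same value on all outcomes, and the two are not in conflict. Theorem 4.4 gives the bound. ∎

For two adjacent threads we recover the bound $p_1+p_2-1$ of [2], where $p_i=1-q_i$. Premise 3 serves only to exclude conflicts. Any edge whose certificates are known not to conflict may therefore be deleted.

**Optimality.** We now show that the conclusion cannot be improved, even for programs whose only nondeterminism is interleaving.

**Theorem 6.2.** *For every graph $G$ on $I$ and every $q\in[0,1]^I$, there is an instance of the premises of Theorem 6.1 with the following properties.*

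- *The state space is finite and the environment $r$ is empty.*
- *Each $\mathcal E_i$ is a concurrent composition of finitely many deterministic atomic probabilistic programs, each involving at most two variables.*
- *Under some scheduler, the program terminates and avoids all failures with probability exactly $f_G(q)$.*

PROOF (SKETCH). The state records the current risk of each specification. The scheduler arranges fair bets between neighbours, choosing the odds so that $f$ stays constant. It stops when failure is certain or no two neighbours are both at risk. At that point $f$ is a product, and independent coins realise it. ∎

PROOF. *Level directions.* Let $i,j$ be adjacent and $p\in[0,1]^I$. Consider the square $Q$ of points that agree with $p$ outside $\{i,j\}$. We claim that there are $\beta_i,\beta_j>0$ such that, on $Q$, the value $f(y)$ depends only on $\beta_iy_i+\beta_jy_j$.

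Let $p^\circ$ be the corner of $Q$ with coordinates $i$ and $j$ equal to $0$. If $f(p^\circ)=0$, then $f$ vanishes on $Q$ by monotonicity, and we take $\beta_i=\beta_j=1$.

Otherwise, put $\beta_i=Z_{I\setminus N[i]}(p^\circ)$ and $\beta_j=Z_{I\setminus N[j]}(p^\circ)$, which are positive. No independent set contains both $i$ and $j$, so on $Q$ we have

$$Z_I(y)=Z_I(p^\circ)-\beta_iy_i-\beta_jy_j .$$

If $Z_I(y)\le0$, then $f(y)=0$. If $Z_I(y)>0$, then $Z_I\ge Z_I(y)$ along the segment from $p^\circ$ to $y$. On that segment $f$ is continuous, starts positive, and equals either $0$ or $Z_I$ at each point. It therefore equals $Z_I$ throughout. Hence $f=\max(0,Z_I)$ on $Q$, which proves the claim.

*A tree of bets.* We build a binary tree whose nodes are labelled by points of $[0,1]^I$, with $q$ at the root. A node $p$ is a leaf if some coordinate equals $1$ or if $\{i\mid p_i>0\}$ is independent.

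At any other node, choose adjacent $i<j$ with $0<p_i,p_j<1$. Let $p',p''$ be the endpoints of the segment

$$\{y\in Q\mid\beta_iy_i+\beta_jy_j=\beta_ip_i+\beta_jp_j\}.$$

These are the children of $p$. We have $p=\theta p'+(1-\theta)p''$ for some $\theta\in(0,1)$, and $f(p')=f(p'')=f(p)$.

Each child has either a coordinate equal to $1$ or fewer positive coordinates than $p$. So the tree is finite. At each leaf $p$,

$$\prod_i(1-p_i)=f(p)=f(q). \tag{3}$$

Indeed, both sides of the first equation vanish if a coordinate equals $1$. Otherwise the support of $p$ is independent, and $Z_S(p)=\prod_{i\in S}(1-p_i)>0$ for all $S$.

*The program.* Let $V_i$ consist of $0$, $1$ and the $i$-th coordinates of all nodes. Put $\Omega=\prod_iV_i$, $s_0=q$ and $\pi_i(s)=s_i$. There are two kinds of atomic program.

- Each internal node $p$, with chosen pair $i<j$, gives a *bet*. If $(s_i,s_j)=(p_i,p_j)$, the bet sets this pair to $(p'_i,p'_j)$ with probability $\theta$ and to $(p''_i,p''_j)$ otherwise. In all other states it skips. The bet belongs to $\mathcal E_i$.
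- Each $i$ gives a *resolution*, which sets $s_i$ to $1$ with probability $s_i$ and to $0$ otherwise. It belongs to $\mathcal E_i$.

The thread $\mathcal E_i$ runs its atomic programs concurrently, once each, and $g_i$ is their union. Let $r_i(u)$ consist of all distributions on $V_i$ with mean $u$. Let $B_i$ be the set of runs in which $s_i$ is eventually always $1$.

Every bet and every resolution preserves the mean of every coordinate. This gives Premise 2. It also shows that the current value of $s_i$ is a certificate for $B_i$ in $r_i^*\|\mathcal E_i^{\pi_i}$, so Premise 1 follows from Prop. 3.3. Premise 3 holds because each atomic program randomises at most two coordinates, and two only if they are adjacent.

*The scheduler.* Starting at the root, the scheduler runs the bet of the current node and passes to the child that results. At a leaf $p$, it runs all resolutions. It then runs the remaining bets, which skip because every variable is now $0$ or $1$. Given the leaf $p$, no failure occurs with probability $\prod_i(1-p_i)$. By Eqn. (3), this equals $f(q)$ at every leaf. ∎

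Thus the graph and the failure probabilities guarantee a positive probability of success if and only if $f_G(q)>0$. Each coin in this construction affects at most the two ends of an edge. If there were instead one fixed independent variable for each edge, Shearer's criterion would fail to be tight already on cycles of length at least four [12]. An adaptive scheduler closes this gap on every graph.

## 7 Applications

**The faulty sieve.** In the case study of [2], the shared set $s$ starts as $\{2,\dots,n\}$. For $2\le i\le\sqrt n$, thread $i$ tries to remove $2i,3i,\dots,\lfloor n/i\rfloor i$ in turn, and each attempt succeeds with probability $p$. The environment may remove elements nondeterministically. For $n=15$, the rule of [2] bounds the probability of removing all composite numbers from below by $p^6+p^4-1$. A separate argument there gives $p^8$.

For each composite $c\le n$, let $B_c$ be the failure in which every attempt on $c$ is made but $c$ stays in $s$ forever. Put

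$$\varphi_c=\begin{cases}(1-p)^{t}&\text{if }c\in s\text{ and }t\text{ attempts on }c\text{ are pending},\\ 0&\text{if }c\notin s.\end{cases}$$

An attempt on $c$ preserves the mean of $\varphi_c$, and no other move increases $\varphi_c$. On runs in $B_c$ it eventually equals $1$. So it is a certificate. Each coin affects only one certificate, so there are no conflicts.

If $d_c$ is the total number of attempts on $c$, Theorem 4.4 gives the bound

$$\prod_c\bigl(1-(1-p)^{d_c}\bigr).$$

When the environment is idle and all threads finish, this is the exact probability, for every $n$. For $n=15$ it equals $p^8(2-p)^2$.

**Contention on a network.** Let $m$ processes sit on a network of maximum degree $d\ge1$. Each process repeatedly chooses a neighbour and contends with it, and a fair coin selects the winner. The scheduler resolves all choices of order and opponent, and the program runs forever. A process is *starved* if it loses its first $k$ contests, and *served* if it wins one of them. Both conditions are permanent.

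The view of a process is either "served" or its number of losses $\ell\le k$. Its rely condition permits a move from $\ell<k$ to $\ell+1$ or to "served", with probability $1/2$ each. The function with value $2^{\ell-k}$ at $\ell$ and value $0$ at "served" is a certificate for starvation. Hence $q_i=2^{-k}$. Only neighbouring views interfere. By Theorem 6.1 and Prop. 2.2,

$$\Pr(\text{no process is ever starved})\ \ge\ (1-e2^{-k})^m\qquad\text{if }\ k\ge\log_2(d+1)+\log_2e .$$

The union bound is vacuous as soon as $m\ge2^k$, and the failures are not independent.

The condition on $k$ is optimal up to the additive constant. On the complete network with $2^k$ processes, where $k=\log_2(d+1)$, the scheduler pairs all processes, then pairs the losers, and so on. After $k$ rounds one process is starved with certainty. Each process has met at most $k$ others in this run. So $G$ must record the interference that is possible, and cannot be replaced by the interference that actually occurs.

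**A shared pool.** Budgets apply when interference is dense but weak. Let $m$ threads each draw one ticket at random, without replacement, from a pool of $N>m$ tickets, of which a fraction $q$ is bad. A thread fails if it draws a bad ticket.

Let $u$ be the current fraction of bad tickets and $w$ the number of threads still waiting. Take $\varphi_i=u$ while thread $i$ waits, and afterwards $1$ or $0$ according to its ticket. Every draw preserves the means of $u$ and of these certificates. In general all pairs are in conflict, but we take $G$ to be empty.

The two outcomes of a draw differ by $1$ in the certificate of the thread that draws. In the certificates of the other $w-1$ waiting threads, they differ by at most $1/(N-m)$ in the opposite direction. Therefore $\kappa(h,\mu)\le u(w-1)/(N-m)$, and $\psi=u\binom w2/(N-m)$ is a budget. Theorem 4.4 gives

$$\Pr(\text{no thread fails})\ \ge\ (1-q)^m-\frac{q\,m(m-1)}{2(N-m)} .$$

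If $mq=2$, $m\to\infty$ and $m/N\to0$, this tends to $e^{-2}$, whereas the union bound gives $-1$.

## 8 Conclusion

Shearer's function is the exact law by which failure probabilities compose, given only those probabilities and the interference graph. The resulting rule has premises that are checked thread by thread. It needs neither a finite state space nor termination, the two restrictions left open in [2].

Some limitations remain. Evaluating $f_G$ exactly is #P-hard [8], so on large irregular graphs one will use estimates such as Prop. 2.2. When $\sum_iq_i$ is large, the bound is exponentially small, and Theorem 6.2 shows that this is unavoidable for a single execution. A natural next step is a rule for programs that repair failures locally, in the manner of Moser and Tardos [16], with bounds on the expected work under an adaptive scheduler. We have not proved such a rule, nor have we shown that the additive term for non-zero budgets is optimal.

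## A The bounded-degree estimate

We prove Prop. 2.2(3) by the classical induction. Put $z=eq\le1/(d+1)$. Then $(1-z)^d\ge1/e$, so $p_i\le z(1-z)^d$ for all $i$.

We show by induction on $|S|$ that $Z_S>0$ and that $Z_S\ge(1-z)Z_{S\setminus\{i\}}$ for every $i\in S$. The empty set is immediate. For $i\in S$, remove the at most $d$ neighbours of $i$ from $S\setminus\{i\}$ one at a time. The induction hypothesis gives

$$Z_{S\setminus\{i\}}\ge(1-z)^dZ_{S\setminus N[i]}>0 .$$

Hence $p_iZ_{S\setminus N[i]}\le zZ_{S\setminus\{i\}}$, and Eqn. (1) completes the induction. Removing all $m$ vertices in turn yields $f(p)=Z_I(p)\ge(1-z)^m$. ∎
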